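\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\DeclareMathOperator{\Pic}{Pic}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\lb}{\mathcal L}
\newcommand{\tal}{\widetilde\alpha}
\newcommand{\bal}{\bar\alpha}
\newcommand{\tPhi}{\widetilde\Phi}
\newcommand{\tDe}{\widetilde\Delta}
\newcommand{\tW}{\widetilde W}
\newcommand{\Gad}{G_{\mathrm{ad}}}
\newcommand{\fr}{\mathfrak}

\begin{document}

\title[Projective normality: a short proof]{A short proof of the projective normality\\ of complete symmetric varieties}
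\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiriv\`\i\ and Maffei showed that, on a complete symmetric variety in characteristic zero, the sections of a product of two dominant line bundles are spanned by products of sections. We give a short proof which needs no induction on the variety and no classification of root systems or of involutions. A least squares choice replaces the study of low triples, and the required sections come from the duality between two modules of a Levi subgroup.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $\Bbbk$ of characteristic zero and an involution $\si$ of an adjoint semisimple group $\Gad$ over $\Bbbk$. The complete symmetric variety $X$ is the wonderful compactification of $\Gad/\Gad^\si$, due to De Concini and Procesi \cite{DP}. It has a single closed orbit, and a line bundle on $X$ is called \emph{dominant} when its restriction to that orbit has a nonzero section. We give a new proof of the following theorem of Chiriv\`\i\ and Maffei \cite{CM2}.

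\begin{theoremA}
For any two dominant line bundles $\lb,\lb'$ on $X$, multiplication maps $\Ga(X,\lb)\otimes\Ga(X,\lb')$ onto $\Ga(X,\lb\otimes\lb')$.
\end{theoremA}

Projective normality, which Faltings \cite{F} had asked about, is a formal consequence. Kannan \cite{K} had earlier settled the case of group compactifications. The proof in \cite{CM2} is a double induction, on the dominance order and on $\dim X$, which uses the fibrations of the boundary divisors over flag varieties. It leaves over certain \emph{low triples} of weights. These are then classified type by type, by means of Stembridge's description \cite{S} of the covering relation. Bravi, Gandini and Maffei \cite{BGM} extended the reduction to low triples to all wonderful varieties, again through covering relations. We know of no other proof of Theorem~A in full generality.

Our argument takes place on $X$ alone. The line bundles are indexed by weights, and the sections of $\lb_{\la+\mu}$ form a sum of irreducible modules indexed by the dominant weights $\nu\le\la+\mu$. Suppose that $\si\nu=-\nu$ and that $\nu=\la+w\mu$ for a Weyl group element $w$ \emph{which fixes $\nu$}. Then $\la$ and $\mu$ define modules for the Levi subgroup centralizing $\nu$ which are dual up to a character. The sum of the products of dual bases is a nonzero section, and it generates the summand indexed by $\nu$ (Proposition~\ref{plevi}). The following statement, proved in Section~\ref{sweights}, shows that every $\nu$ has this form after $\la$ and $\mu$ have been lowered.

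\begin{theoremB}
Let $\la,\mu,\nu$ be dominant weights of a reduced root system, with $\nu\le\la+\mu$. Then there are dominant weights $\la'\le\la$, $\mu'\le\mu$ and an element $w$ of the Weyl group such that $\nu=w\nu=\la'+w\mu'$.
\end{theoremB}

To prove it we write $\nu=x+y$, where $x$ and $y$ are weights of the modules of highest weights $\la$ and $\mu$, and we make $|x|^2+|y|^2$ as small as possible. The classification of low triples is not needed for Theorem~A, but it follows from Theorem~B in a few lines (Corollary~\ref{clow}).

Several ingredients come from earlier work. The decomposition $\nu=x+y$ is used in \cite[\S2]{CM1} to extend a lemma of Kannan \cite[Lemma~3.2]{K}. There it is combined with the Parthasarathy--Ranga Rao--Varadarajan (PRV) theorem, which locates a module in a tensor product but does not say whether it survives multiplication. Shifting roots between summands is a familiar device for lattice polytopes; compare \cite{GS}. The case $\nu=0$ of Proposition~\ref{plevi} is \cite[Lemma~3.1]{CM2}. The passage to a Levi subgroup through lowest weight vectors underlies \cite[Proposition~2.9]{CM2}, where it is credited to De Concini; see also \cite[\S1]{BGM}. Our treatment of exceptional roots by associativity is adapted from \cite[\S3]{CM2}. The new points are the minimal choice of $(x,y)$ and the direct computation with the centralizer of $\nu$. No result of \cite{CM2} is assumed, and neither is the PRV theorem.

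\section{Background on complete symmetric varieties}\label{sbackground}

We begin with notation and standard facts, for which see \cite[\S1]{DP} and \cite{R}. Let $G$ be the simply connected cover of $\Gad$, let $\fr g$ be its Lie algebra, and lift $\si$ to $G$. The base point $x_0$ of the open orbit of $X$ is fixed by $G^\si$. Choose a $\si$-stable maximal torus $T$ such that the $(-1)$-eigenspace of $\si$ in its Lie algebra is as large as possible. Let $\Phi$, $W$ and $\Lambda$ be the root system, the Weyl group and the weight lattice, and give $\Lambda\otimes\mathbb R$ the scalar product coming from the Killing form.

Let $\Phi_0$ be the set of roots fixed by $\si$. Then $\si$ is the identity on $\fr g_\al$ for $\al\in\Phi_0$, and the positive roots can be chosen so that $\si(\Phi^+\smallsetminus\Phi_0)\subset-\Phi^+$. Let $B^-$ be the Borel subgroup of the negative roots, $\De$ the set of simple roots, $\om_\al$ the fundamental weights and $\Lambda^+$ the set of dominant weights. The set $\De_0=\De\cap\Phi_0$ is a base of $\Phi_0$; put $\De_1=\De\smallsetminus\De_0$.

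Let $w_{\De_0}$ be the longest element of the Weyl group of $\Phi_0$. The map $\la\mapsto\bar\la=-w_{\De_0}\si\la$ is an involutive isometry which commutes with $\si$. It preserves $\Phi^+$ and $\Phi_0$, so it permutes $\De_1$. A root $\al\in\De_1$ is \emph{exceptional} if $\bal\ne\al$ and $(\al,\si\al)\ne0$. In that case $\bal$ is exceptional too, and we also call $\om_\al$ exceptional.

The vectors $\tal=\al-\si\al$, for $\al\in\Phi\smallsetminus\Phi_0$, form the restricted root system $\tPhi$, which may be nonreduced. It has the base $\tDe=\{\tal:\al\in\De_1\}$. Its weight lattice $\Omega$ lies in the $(-1)$-eigenspace of $\si$. We let its Weyl group $\tW$ act by orthogonal reflections on the whole of $\Lambda\otimes\mathbb R$. In Sections~\ref{sbackground}--\ref{snormality}, the notation $\nu\le\la$ means $\la-\nu\in\mathbb N\tDe$.

We quote two results on line bundles. The first combines \cite[Proposition~8.1]{DP} and \cite[Theorem~4.8]{DS} with the Cartan--Helgason theorem \cite[Th\'eor\`eme~3]{V}.

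\begin{proposition}\label{ppic}
Restriction to the closed orbit identifies $\Pic(X)$ with the sublattice of $\Lambda$ generated by $\Omega$ and the exceptional fundamental weights. The dominant line bundles correspond to $\Pic^+(X)=\Pic(X)\cap\Lambda^+$.
\end{proposition}

Write $\lb_\la$ for the $G$-linearized line bundle attached to $\la\in\Pic(X)$, and put $\Ga_\la=\Ga(X,\lb_\la)$. Let $V_\nu$ be the irreducible $G$-module of highest weight $\nu$.

\begin{proposition}[{\cite[Corollary~8.2 and Theorem~8.3]{DP}}]\label{psections}
There are nonzero $G$-invariant sections $s^\eta\in\Ga_\eta$, for $\eta\in\mathbb N\tDe$, with $s^\eta s^{\eta'}=s^{\eta+\eta'}$. For $\nu\in\Pic^+(X)$, the space $\Ga_\nu$ contains a unique copy of $V_\nu^*$, and this copy generates $\lb_\nu$. For every $\la\in\Pic(X)$,
\[
\Ga_\la=\bigoplus_{\nu\in\Pic^+(X),\ \nu\le\la}s^{\la-\nu}V_\nu^*.
\]
\end{proposition}

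Let $\la\in\Pic(X)$ and $\al\in\De_1$. By Proposition~\ref{ppic}, $\la$ is orthogonal to $\De_0$. Hence $\bar\la=-\si\la$ and
\begin{equation}\label{epair}
(\la,\tal)=(\la,\al)+(\la,\bal).
\end{equation}
Define
\[
d_\al(\la)=\langle\la,\al^\vee\rangle-\langle\la,\bal^\vee\rangle=\frac{2(\la,\al+\si\al)}{(\al,\al)}.
\]
The function $d_\al$ vanishes on $\Omega$, so $\nu\le\la$ implies $d_\al(\nu)=d_\al(\la)$. If $\al$ is not exceptional, $d_\al$ vanishes on all of $\Pic(X)$. We call $\la$ \emph{special} if $\si\la=-\la$, that is, if $d_\al(\la)=0$ for all $\al\in\De_1$.

The next lemma allows us to pass between $\Phi$ and $\tPhi$.

\begin{lemma}\label{lcompare}\mbox{}
\begin{enumerate}[i)]
\item We have $\langle\la,\tal^\vee\rangle\in\mathbb Z$ for $\la\in\Pic(X)$ and $\al\in\De_1$. In particular $\tW$ preserves $\Pic(X)$.
\item Each element of $\tW$ agrees on $\Pic(X)$ with an element of $W$.
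\item If $\la\in\Pic(X)$ satisfies $(\la,\tal)\ge0$ and $|d_\al(\la)|\le1$ for all $\al\in\De_1$, then $\la\in\Pic^+(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\al\in\De_1$. We prove i) for $\al$, and ii) for the generator $s_{\tal}$. The vector $\al+\si\al$ is not a root. Otherwise it would lie in $\Phi_0$, whereas $\si$ acts by $-1$ on $[e,\si e]$ for $e\in\fr g_\al$. Hence either $\si\al=-\al$ or $(\al,\si\al)\ge0$.

If $(\al,\si\al)>0$, then $\tal\in\Phi$ and both assertions are clear. In the other cases $\al$ and $\bal$ are not exceptional. By \eqref{epair}, $\tal$ is then orthogonal to the exceptional fundamental weights, so i) follows from the definition of $\Omega$. If $\si\al=-\al$, then $s_{\tal}=s_\al$. If $(\al,\si\al)=0$, then $s_\al s_{\si\al}=s_{\tal}\,s_{\al+\si\al}$, and the last reflection fixes $\Pic(X)$ pointwise because $d_\al=0$. This proves ii).

In iii), the integers $\langle\la,\al^\vee\rangle$ and $\langle\la,\bal^\vee\rangle$ differ by at most $1$, and their sum is nonnegative by \eqref{epair}. So both are nonnegative.
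\end{proof}

\section{The centralizer of a weight}\label{slevi}

In this section we construct the products of sections that we need. For spaces of sections $A$ and $A'$, let $AA'$ be the span of the products of their elements. For $\la\in\Pic^+(X)$, let $f_\la\in V_\la^*\subset\Ga_\la$ be a lowest weight vector; its weight is $-\la$.

\begin{lemma}\label{lopen}
If $L\supset T$ is a $\si$-stable Levi subgroup of $G$, its Lie algebra satisfies $\fr l=\fr l^\si+(\fr l\cap\fr b^-)$. Moreover, no nonzero $B^-$-eigensection of a line bundle on $X$ vanishes at $x_0$.
\end{lemma}

\begin{proof}
Let $e\in\fr l$ be a root vector for a positive root $\al$. If $\al\in\Phi_0$, then $e\in\fr l^\si$. Otherwise $e=(e+\si e)-\si e$ with $\si e\in\fr l\cap\fr b^-$. This proves the first assertion. For $L=G$ it shows that $B^-x_0$ is dense in $X$, which gives the second.
\end{proof}

\begin{proposition}\label{plevi}
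Let $\la,\mu,\nu\in\Pic^+(X)$, with $\nu$ special and $\nu\le\la+\mu$. If $\nu=w\nu=\la+w\mu$ for some $w\in W$, then $s^{\la+\mu-\nu}V_\nu^*\subset V_\la^*V_\mu^*$.
\end{proposition}

\begin{proof}
Let $L\supset T$ be the Levi subgroup whose roots are those orthogonal to $\nu$. Its Weyl group is the stabilizer of $\nu$, so it contains $w$. The section $f=s^{\la+\mu-\nu}f_\nu$ is an $L$-eigenvector. Let $A_\la$ and $A_\mu$ be the $L$-modules generated by $f_\la$ and $f_\mu$. They are irreducible, with lowest weights $-\la$ and $-\mu$. They are killed by $\fr u=\bigoplus_{(\al,\nu)<0}\fr g_\al$, since $\fr u$ is normalized by $L$ and kills the generators.

The irreducible $L$-module $A_\la^*\otimes\Bbbk f$ has highest weight $\la-\nu=-w\mu$. This is an extremal weight of $A_\mu$, so the two modules are isomorphic. Hence there are bases $(a_i)$ of $A_\la$ and $(b_i)$ of $A_\mu$ such that $L$ acts on
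\[
t=\sum_i a_i\otimes b_i
\]
by the same character as on $f$. As $\fr u$ kills $t$, it is a $B^-$-eigenvector of weight $-\nu$. By Proposition~\ref{psections}, the section $\sum_i a_ib_i$ is a multiple of $f$. It remains to show that it does not vanish at $x_0$.

Since $\nu$ is special, $L$ is $\si$-stable. The group $K=L^\si$ fixes $x_0$, and it is reductive, being the fixed group of an involution of a reductive group. Identify the fibres of $\lb_\la$ and $\lb_\mu$ at $x_0$ with $\Bbbk$, and let $\chi_\la,\chi_\mu$ be the characters by which $K$ acts on them. By Lemma~\ref{lopen}, none of $f_\la,f_\mu,f$ vanishes at $x_0$. In particular $K$ acts on $f$, and hence on $t$, by $\chi_\la\chi_\mu$. Evaluating the first factor of $t$ at $x_0$, we obtain a nonzero vector
\[
b=\sum_i a_i(x_0)\,b_i\in A_\mu
\]
on which $K$ acts by $\chi_\mu$.

By complete reducibility there is a $K$-equivariant map $\varphi\colon A_\mu\to\Bbbk_{\chi_\mu}$ with $\varphi(b)\ne0$. Lemma~\ref{lopen} and the Poincar\'e--Birkhoff--Witt theorem give $A_\mu=U(\fr l^\si)f_\mu$. So a $K$-equivariant map $A_\mu\to\Bbbk_{\chi_\mu}$ is determined by its value on $f_\mu$. Evaluation at $x_0$ is a nonzero map of this kind, and is therefore a nonzero multiple of $\varphi$. Thus $\sum_i a_i(x_0)b_i(x_0)=b(x_0)\ne0$.
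\end{proof}

\section{Projective normality}\label{snormality}

We now deduce Theorem~A from Proposition~\ref{plevi} and Theorem~B. When there are no exceptional roots, all the functions $d_\al$ vanish, and the first lemma below is already the whole theorem.

\begin{lemma}\label{lmain}
Let $\la,\mu\in\Pic^+(X)$. Suppose that $\la+\mu$ is special and that $|d_\al(\la)|=|d_\al(\mu)|\le1$ for all $\al\in\De_1$. Then $\Ga_\la\Ga_\mu=\Ga_{\la+\mu}$.
\end{lemma}

\begin{proof}
Let $\nu\in\Pic^+(X)$ with $\nu\le\la+\mu$; then $\nu$ is special. The indivisible roots of $\tPhi$ form a reduced root system with base $\tDe$ and Weyl group $\tW$. By \eqref{epair} and Lemma~\ref{lcompare}~i), $\la,\mu,\nu$ are dominant weights of this system. Theorem~B gives weights $\la'\le\la$ and $\mu'\le\mu$, dominant for $\tDe$, and $w\in\tW$ such that
\[
\nu=w\nu=\la'+w\mu'\le\la'+\mu'.
\]
By Lemma~\ref{lcompare}~iii), $\la'$ and $\mu'$ lie in $\Pic^+(X)$. By Lemma~\ref{lcompare}~ii), we may replace $w$ by an element of $W$. Now Proposition~\ref{plevi} yields $s^{\la'+\mu'-\nu}V_\nu^*\subset V_{\la'}^*V_{\mu'}^*$, and so
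\[
s^{\la+\mu-\nu}V_\nu^*\subset(s^{\la-\la'}V_{\la'}^*)(s^{\mu-\mu'}V_{\mu'}^*)\subset\Ga_\la\Ga_\mu .
\]
By Proposition~\ref{psections}, these modules span $\Ga_{\la+\mu}$.
\end{proof}

\begin{lemma}\label{lexceptional}
If $\al$ is exceptional and $\la\in\Pic^+(X)$ satisfies $d_\al(\la)\ge0$, then $\Ga_\la\Ga_{\om_\al}=\Ga_{\la+\om_\al}$.
\end{lemma}

\begin{proof}
Let $\nu\in\Pic^+(X)$ with $\nu\le\la+\om_\al$. Then $\langle\nu,\al^\vee\rangle\ge d_\al(\nu)=d_\al(\la)+1\ge1$. So $\nu'=\nu-\om_\al$ lies in $\Pic^+(X)$, and $\nu'\le\la$. The product $(s^{\la-\nu'}f_{\nu'})f_{\om_\al}$ is a nonzero $B^-$-eigenvector of weight $-\nu$. It therefore generates the summand of $\Ga_{\la+\om_\al}$ indexed by $\nu$.
\end{proof}

\begin{theoremA}
For all $\la,\mu\in\Pic^+(X)$ we have $\Ga_\la\Ga_\mu=\Ga_{\la+\mu}$.
\end{theoremA}

\begin{proof}
Call an element of $\Pic^+(X)$ \emph{basic} if it is special or is an exceptional fundamental weight. Every $\la\in\Pic^+(X)$ is a sum of basic weights, because $\la-\sum_{d_\al(\la)>0}d_\al(\la)\,\om_\al$ is dominant and special. It is therefore enough to prove that
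\[
\Ga_{\la_1}\cdots\Ga_{\la_n}=\Ga_{\la_1+\dots+\la_n}\qquad\text{for basic }\la_1,\dots,\la_n,
\]
and to apply this to $\la$, to $\mu$ and to $\la+\mu$.

By Lemma~\ref{lmain}, two of the $\la_i$ whose sum is special may be replaced by that sum. Repeating this, and inserting a factor $\Ga_0=\Bbbk$ if necessary, we may assume that $\la_1$ is the only special weight in the list and that no pair $\om_\al,\om_{\bal}$ occurs. Then $d_\al(\la_1+\dots+\la_{i-1})\ge0$ whenever $\la_i=\om_\al$. So Lemma~\ref{lexceptional} applies to the remaining factors, one after another.
\end{proof}

\begin{corollary}
For $\la\in\Pic^+(X)$, the affine cone over the image of $X$ in $\mathbb P(\Ga_\la^*)$ is normal.
\end{corollary}

\begin{proof}
By Theorem~A its coordinate ring is $\bigoplus_{n\ge0}\Ga_{n\la}$. This is the ring of regular functions on the total space of $\lb_\la^{-1}$. That variety is smooth and irreducible, so the ring is integrally closed.
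\end{proof}

\section{Decompositions of a dominant weight}\label{sweights}

This section is independent of the preceding ones. Let $\Sigma$ be a reduced root system in a Euclidean space, which it need not span. Fix a base, and let $W_\Sigma$ be the Weyl group. A \emph{weight} is a vector that pairs integrally with all coroots, and $\nu\le\la$ means that $\la-\nu$ is a sum of simple roots.

For a dominant weight $\la$, let $\Pi(\la)$ be the set of weights of the irreducible module of highest weight $\la$ over the complex reductive Lie algebra defined by these data. We use three textbook facts (see \cite[\S21]{H}).
\begin{enumerate}[(a)]
\item The set $\Pi(\la)$ is finite and $W_\Sigma$-stable, and its dominant elements are exactly the dominant weights $\la'\le\la$.
\item If $x\in\Pi(\la)$, $\ga\in\Sigma$ and $(x,\ga)>0$, then $x-\ga\in\Pi(\la)$.
\item We have $\Pi(\la+\mu)\subset\Pi(\la)+\Pi(\mu)$, since the module of highest weight $\la+\mu$ embeds in the tensor product of the other two.
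\end{enumerate}

\begin{theoremB}
If $\la,\mu,\nu$ are dominant weights and $\nu\le\la+\mu$, then $\nu=w\nu=\la'+w\mu'$ for some $w\in W_\Sigma$ and some dominant weights $\la'\le\la$, $\mu'\le\mu$.
\end{theoremB}

\begin{proof}
By (a) and (c) we can write $\nu=x+y$ with $x\in\Pi(\la)$ and $y\in\Pi(\mu)$. Choose such a pair with $|x|^2+|y|^2$ minimal. We claim that, for every root $\ga$,
\begin{equation}\label{esign}
(\nu,\ga)>0\quad\Longrightarrow\quad(x,\ga)\ge0\ \text{ and }\ (y,\ga)\ge0.
\end{equation}
If not, we may assume by symmetry that $\langle y,\ga^\vee\rangle\le-1$. Since $\langle\nu,\ga^\vee\rangle\ge1$, this forces $\langle x,\ga^\vee\rangle\ge2$. By (b) we have $x-\ga\in\Pi(\la)$ and $y+\ga\in\Pi(\mu)$. But $|x-\ga|<|x|$ and $|y+\ga|\le|y|$, which contradicts minimality.

Let $W_\nu$ be the stabilizer of $\nu$. Choose $u\in W_\nu$ so that $\la'=ux$ is maximal for $\le$ in the orbit $W_\nu x$, and let $\ga$ be a simple root. If $(\nu,\ga)=0$, then $s_\ga\in W_\nu$, and maximality gives $(\la',\ga)\ge0$. If $(\nu,\ga)>0$, the same inequality follows from \eqref{esign} applied to $u^{-1}\ga$. Thus $\la'$ is dominant, and $\la'\le\la$ by (a). In the same way there is $v\in W_\nu$ such that $\mu'=vy$ is dominant and $\mu'\le\mu$. Finally
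\[
\nu=u\nu=ux+uy=\la'+uv^{-1}\mu',
\]
so we may take $w=uv^{-1}\in W_\nu$.
\end{proof}

This completes the proof of Theorem~A. For comparison, we end by recovering the classification in \cite[Theorem~B]{CM2}. Suppose that $\Sigma$ is irreducible and spans the space, and let $w_0$ be the longest element of $W_\Sigma$. A dominant weight is \emph{minuscule} if it is nonzero and minimal among dominant weights. A triple $(\la,\mu,\nu)$ of dominant weights with $\nu\le\la+\mu$ is \emph{low} if
\begin{enumerate}[i)]
\item the only pair of dominant weights $\la'\le\la$, $\mu'\le\mu$ with $\nu\le\la'+\mu'$ is $(\la,\mu)$;
\item every simple root occurs in $\la+\mu-\nu$.
\end{enumerate}

\begin{corollary}\label{clow}
The low triples are the triples $(\la,-w_0\la,0)$ with $\la$ minuscule.
\end{corollary}

\begin{proof}
Let $(\la,\mu,\nu)$ be low. Theorem~B and i) give $\nu=w\nu=\la+w\mu$. The element $w$ is a product of reflections in simple roots orthogonal to $\nu$, so only such roots occur in $\mu-w\mu=\la+\mu-\nu$. By ii) we get $\nu=0$, and then $\mu=-w_0\la\ne0$. If $\la'\le\la$ is dominant, then $-w_0\la'\le\mu$ and $0\le\la'-w_0\la'$, so $\la'=\la$ by i). Hence $\la$ is minuscule.

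Conversely, if $\la$ is minuscule, then so is $-w_0\la$, which gives i). The vector $\la-w_0\la$ is a nonzero dominant element of the root lattice. As $\Sigma$ is irreducible, all its coefficients on the simple roots are positive, which gives ii).
\end{proof}

\end{document}
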